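# A short proof of the free boundary Gage–Hamilton–Grayson theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An embedded arc moving by free boundary curve shortening flow in a convex planar domain either converges to an orthogonal chord or shrinks to a round half-point. We give a short proof of this theorem of Langford and Zhu. The main step is an a priori bound for the curvature in terms of the length, proved by the classical maximum principle. The proof uses no reflected distances, no weak flows and no analysis of multiplicities.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a nonempty bounded open convex set with smooth boundary $S$ and outer unit normal $\nu$. An arc is *properly embedded* if it is embedded, its endpoints lie on $S$, and its other points lie in $\Omega$.

**Theorem 1.** *Let $\Gamma_0$ be a smooth properly embedded arc meeting $S$ orthogonally, and let $\{\Gamma_t\}_{t\in[0,T)}$ be its maximal free boundary curve shortening flow. Exactly one of the following holds.*

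1. *$T=\infty$, and $\Gamma_t$ converges smoothly to a single chord meeting $S$ orthogonally at both ends.*
2. *$T<\infty$, and there is $p_0\in S$ such that $(\Gamma_t-p_0)/\sqrt{2(T-t)}$ converges smoothly, as $t\uparrow T$, to the unit semicircle centred at the origin in the half-plane $T_{p_0}\overline\Omega$. In particular, $\Gamma_t$ shrinks to $p_0$ and $\sqrt{2(T-t)}\,\max_{\Gamma_t}|\kappa|\to1$.*

### Previous work

For closed curves the corresponding theorem is due to Gage–Hamilton [GH] and Grayson [Gr]. Huisken [H2] gave a proof by comparing chord length with arc length. Andrews and Bryan [AB] refined that comparison so that it bounds the curvature.

Theorem 1 is due to Langford and Zhu [LZ], who state it for $C^2$ domains. They prove a chord-arc estimate on a doubled curve, in which chords may reflect off $S$. This requires the second variation of a three-point function, and is followed by a blow-up analysis.

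Bao and Sarnataro [BS] recently gave a second proof, in the form stated above, following ideas of White. It uses free boundary Brakke flows, a classification of tangent flows, a sheeting theorem based on intersection numbers, the Harnack inequality, and the local regularity theorems of White and Edelen.

### What is new

We derive Theorem 1 from the following estimate, in which $L(t)$ is the length of $\Gamma_t$.

**Theorem 2.** *There is a constant $C=C(\Omega,\Gamma_0)$ such that, for all $t\in[0,T)$,*
$$
\max_{\Gamma_t}|\kappa|\le C\left(\frac1{L(t)}+\int_0^t\frac{dt'}{L(t')^3}\right).
$$

So a singularity forms only when the whole arc disappears, and the estimate then shows that it is of type I. The proof of Theorem 2 rests on two observations.

* **A one-point estimate replaces reflection.** A chord with one end on $S$ is at least as long as the distance from its other end to $S$. A lower bound for the distance to $S$ therefore supplies boundary data for the ordinary chord-arc argument.
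* **We estimate $1/d-1/\ell$ instead of $d/\ell$,** where $d$ is chord length and $\ell$ is arc length. This quantity vanishes on the diagonal, and an upper bound for it makes short arcs nearly straight. Its differential inequality also has enough slack to absorb the curvature of $S$.

The interior two-point computation is that of [H2, AB]. The deduction of Theorem 1 from Theorem 2 uses known ideas, which we credit where they occur and prove in full.

### Quoted results

Apart from textbook facts (the theorem of turning tangents and Sturm comparison for ODEs), we use only the following two results.

**(E) Existence** (Stahl [St]). A smooth immersed arc meeting $S$ orthogonally at its ends has a unique maximal flow by immersions. The flow is continuous in $C^2$ up to $t=0$ and smooth for $t>0$. If $T<\infty$, its curvature is unbounded.

**(P) Linear parabolic estimates** ([Li, Chapters IV and VII]). Let $v$ be a bounded solution of $v_t=\mu v_{\xi\xi}+F$ on a rectangle $[0,1]\times I$, with $v=0$ at $\xi=0,1$ and with $\mu$ Lipschitz and bounded between positive constants. Then, away from the initial time and in parabolic Hölder norms:

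* a bound for $|F|$ gives a $C^{1/2}$ bound for $v_\xi$;
* for each integer $j\ge0$, $C^{j+1/2}$ bounds for $\mu$ and $F$ give a $C^{j+5/2}$ bound for $v$.

## 2. Preliminaries

Parametrise the flow by $\gamma(x,t)$, $x\in[0,1]$. Let $s$ be arc length, and put
$$
\tau=\gamma_s=(\cos\theta,\sin\theta),\qquad n=(-\sin\theta,\cos\theta),\qquad \kappa=\theta_s .
$$
The endpoints lie on $S$, and
$$
\gamma_t=\gamma_{ss}=\kappa n,\qquad \tau=-\nu(\gamma)\ \text{ at }x=0,\qquad \tau=\nu(\gamma)\ \text{ at }x=1 .
$$
Proper embeddedness is a $C^1$-open condition among arcs with these boundary conditions. After shifting time slightly, we may therefore assume that $\gamma$ is smooth up to $t=0$. Proposition 5 will show that $\Gamma_t$ stays properly embedded. Constants $C$ may depend on $\Omega$ and $\Gamma_0$, but not on $t$.

After a parabolic dilation we may also assume that
$$
\angle(\nu(p),\nu(q))\le|p-q|\qquad(p,q\in S).\tag{1}
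$$
Then the curvature $k$ of $S$ satisfies $0\le k\le1$, and convexity gives
$$
0\le\langle q-p,\nu(q)\rangle\le\langle q-p,\nu(q)-\nu(p)\rangle\le|p-q|^2\qquad(p,q\in S).\tag{2}
$$

The usual evolution equations are
$$
\partial_t\,ds=-\kappa^2ds,\qquad \theta_t=\kappa_s,\qquad \kappa_t=\kappa_{ss}+\kappa^3,\qquad (\kappa_s)_t=\kappa_{sss}+4\kappa^2\kappa_s .\tag{3}
$$
In particular $L'=-\int\kappa^2ds\le0$. Differentiating the boundary condition in time gives
$$
\kappa_s=-k\kappa\ \text{ at }x=0,\qquad \kappa_s=k\kappa\ \text{ at }x=1.\tag{4}
$$

Let $X(\xi,t)$, with $\xi=s/L\in[0,1]$, be the constant-speed parametrisation. By (3),
$$
X_\xi=L\tau,\qquad X_t=\kappa n+bX_\xi,\qquad b=\int_0^\xi\kappa^2\,d\xi'-\xi\int_0^1\kappa^2\,d\xi'.\tag{5}
$$
We record the standard fact that a curvature bound controls all derivatives.

**Lemma 3.** *Let $0<r\le1$ and $r^2\le t_1<T$. Suppose that $r|\kappa|\le\Lambda$ and $\Lambda^{-1}\le L/r\le\Lambda$ for $t\in[t_1-r^2,t_1]$. Then, at time $t_1$,*
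$$
|\partial_\xi^i\partial_t^jX|\le C(i,j,\Lambda,\Omega)\,r^{1-2j}\qquad(i+j\ge1).
$$

*Proof.* Dilation by $1/r$ does not increase $k$ or its derivatives, so we may take $r=1$. In the coordinates $(\xi,t)$ we have $\theta_t=L^{-2}\theta_{\xi\xi}+b\theta_\xi$. The function $v=\theta-(1-\xi)\theta(0,t)-\xi\theta(1,t)$ is bounded and vanishes at $\xi=0,1$. By (4) it solves
$$
v_t=L^{-2}v_{\xi\xi}+F,\qquad F=Lb\kappa+(1-\xi)(k\kappa)|_{\xi=0}-\xi(k\kappa)|_{\xi=1}.
$$
Moreover $L\kappa=v_\xi+\theta(1,t)-\theta(0,t)$.

The length, the two end angles, and the arc length coordinates of the endpoints along $S$ have time derivatives $-L\int\kappa^2d\xi$, $\mp k\kappa$ and $\pm\kappa$, respectively. So each has one more time derivative than $\kappa$. The first part of (P) now bounds $\kappa$ in $C^{1/2}$. A $C^{j+1/2}$ bound for $\kappa$ gives the same bound for $L^{-2}$ and $F$, and the second part of (P) then bounds $\kappa$ in $C^{j+3/2}$ on a slightly shorter time interval. Induction and (5) finish the proof. ∎

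## 3. The distance estimates

Fix a smooth, concave, nondecreasing function $g$ on $[0,\infty)$ with $g(z)=z$ for $z\le1/4$ and $g$ constant for $z\ge1/3$. For $\ell>0$, define a truncated length $\bar\ell$ and a barrier $f(\ell,t)$ by
$$
\bar\ell=L\,g(\ell/L),\qquad \frac1f=\frac1{\bar\ell}+a(t),\qquad a(t)=a_0+A\int_0^tL^{-3}\,dt' .
$$
The constants $a_0\ge1$ and $A>0$ will be chosen below. Primes on $f$ denote derivatives in $\ell$.

Since $f'=g'(\ell/L)/(1+a\bar\ell)^2$, we have $0\le f'<1$, and $f'=0$ for $\ell\ge L/3$. Put
$$
\alpha=\arccos f'\in(0,\pi/2].
$$

**Lemma 4.** *There is $A>0$ such that, for every $a_0\ge1$ and every $m\in[0,4]$,*
$$
f_t<m\left(f''+\frac{f'}{\ell}\,(\alpha-2\ell)_+^2\right).\tag{6}
$$

*Proof.* By concavity of $g$, the quantity $\bar\ell$ is nondecreasing in $L$, hence nonincreasing in $t$. Thus
$$
f_t\le-Af^2L^{-3}<0 .
$$
Fix $\delta\in(0,1/4)$ with $\delta L(0)\le10^{-4}$, and let $B=\sup_{z\ge\delta}|(1/g)''(z)|$.

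If $\ell\ge\delta L$, then $f''\ge-f^2(1/f)''\ge-Bf^2L^{-3}$. So (6) holds with $A=4B+1$.

If $\ell<\delta L$, then $f=\lambda\ell$, where $\lambda=1/(1+a\ell)$. Hence
$$
f'=\lambda^2,\qquad f''=-2(1-\lambda)\frac{f'}{\ell},
$$
and it suffices to show that $\alpha-2\ell\ge\sqrt{2(1-\lambda)}$.

First, $\alpha\ge\frac32\sqrt{1-\lambda}$. For $\lambda\ge\frac18$ this follows from $\alpha^2\ge2(1-\cos\alpha)=2(1+\lambda)(1-\lambda)$. For $\lambda<\frac18$ it follows from $\cos\alpha<\frac1{64}<\cos\frac32$.

Second, $a\ge1$ and $\ell\le10^{-4}$ give $1-\lambda\ge\ell/2$, and so $2\ell\le0.03\sqrt{1-\lambda}$. Since $1.47>\sqrt2$, the lemma follows. ∎

Fix this $A$. Let $\rho$ be the signed distance to $S$, positive in $\Omega$. By convexity,
$$
\rho(z)\le\langle q-z,\nu(q)\rangle\qquad(z\in\overline\Omega,\ q\in S),\tag{7}
$$
with equality when $q$ is a point of $S$ nearest to $z$.

For $x<y$, let $d(x,y)$ be the distance between $\gamma(x,t)$ and $\gamma(y,t)$, and let $\ell(x,y)$ be the length of the subarc joining them. Let $\ell_\partial(x)=\min\{\ell(0,x),\ell(x,1)\}$ be the arc length to the nearer endpoint.

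**Proposition 5.** *If $a_0$ is large enough, then for all $t\in[0,T)$,*
$$
\rho(\gamma(x,t))>f(\ell_\partial(x),t)\qquad(0<x<1),\tag{8}
$$
$$
d(x,y)>f(\ell(x,y),t)\qquad(0\le x<y\le1).\tag{9}
$$
*In particular, $\Gamma_t$ is properly embedded, and $1/d-1/\ell<a(t)$ whenever $\ell\le L/4$.*

*Proof.* On a compact time interval the curvature is bounded, so $d=\ell+O(\ell^3)$. Also $\rho(\gamma)=\ell_\partial+O(\ell_\partial^3)$. Indeed, $\tau=\nabla\rho$ at $x=0$, so near that end
$$
\partial_s\rho(\gamma)=1-\tfrac12|\tau-\nabla\rho|^2=1-O(s^2),
$$
and the other end is symmetric.

Since $f\le\ell/(1+\ell)$, inequalities (8) and (9) hold whenever $\ell_\partial$, respectively $\ell$, is below a threshold. This threshold is uniform on compact time intervals and independent of $a_0\ge1$. Since $f<1/a_0$ and $\Gamma_0$ is properly embedded, both inequalities hold everywhere at $t=0$ once $a_0$ is large.

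Suppose that one of them fails later. Then there is a first time $t_0>0$ at which equality occurs in (8) or (9), and the weak inequalities hold for all $t\le t_0$. In particular, the interior of $\Gamma_t$ lies in $\Omega$ for $t\le t_0$.

**Case 1: equality holds in (8) at $(x,t_0)$.** Reversing the orientation if necessary, assume that $\ell:=\ell(0,x)\le L/2$. Then $f(\ell_\partial,t)=f(\ell(0,\cdot),t)$ near $(x,t_0)$. This is true even if $\ell=L/2$, because $f$ does not depend on $\ell$ beyond $L/3$.

Let $q\in S$ be nearest to $\gamma(x,t_0)$. The function $h=\langle q-\gamma,\nu(q)\rangle$ satisfies $h_t=h_{ss}$. By (7), $h-f(\ell(0,\cdot),t)$ vanishes at $(x,t_0)$ and is nonnegative nearby for $t\le t_0$. At that point, therefore,
$$
h_s=f',\qquad f''\le h_{ss}=h_t\le f_t-f'\int_0^x\kappa^2\,ds .
$$

The first identity says that $\tau(x)$ makes the angle $\alpha$ with $-\nu(q)$. On the other hand $\tau(0)=-\nu(p)$, where $p=\gamma(0,t_0)$. Both $p$ and $q$ lie within distance $\ell$ of $\gamma(x,t_0)$, so $|p-q|\le2\ell$. By (1), the angle between $\tau(0)$ and $\tau(x)$ is at least $\alpha-2\ell$. Cauchy–Schwarz gives $\int_0^x\kappa^2ds\ge(\alpha-2\ell)_+^2/\ell$, and this contradicts (6) with $m=1$.

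**Case 2: (8) is strict at $t_0$, and equality holds in (9) at $(x,y,t_0)$.** Let $w=(\gamma(y)-\gamma(x))/d$. If $x$ and $y$ are both interior, the first derivative test gives
$$
\langle w,\tau(x)\rangle=\langle w,\tau(y)\rangle=f'=\cos\alpha.\tag{10}
$$

Suppose instead that one of them is an endpoint, say $x=0$. Then $\ell>L/2$, since otherwise (8) would give $d\ge\rho(\gamma(y))>f(\ell,t_0)$. So $f'=0$, and the one-sided derivative test in $x$ gives $\langle w,\tau(x)\rangle\le0$. But $\tau(x)$ is the inner normal of the convex set $\Omega$. Hence $\gamma(y)$ lies on the tangent line to $S$ at $\gamma(x)$. This line misses $\Omega$, so $y=1$ and the line is tangent to $S$ at $\gamma(y)$ too. Thus $\tau(y)=-\tau(x)\perp w$, and (10) still holds.

The time derivative test gives
$$
d_t=\langle w,\gamma_{ss}(y)-\gamma_{ss}(x)\rangle\le f_t-f'\int_x^y\kappa^2\,ds.\tag{11}
$$
By (10), there are two possibilities.

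* *The two tangents are equal.* Then both points are interior. Slide them along the arc at unit speed in the same direction. The length $\ell$ is constant, and the chord vector has zero first derivative. So the second derivative of $d$ equals $d_t$, and it must be nonnegative. By (11), $f_t\ge0$, contradicting (6) with $m=0$.

* *The two tangents are mirror images in the line spanned by $w$.* Slide the points towards each other at unit speed, which is possible even at endpoints. By (10), $d-f$ has zero first derivative. The derivative of the chord vector is parallel to $w$, so the second derivative of $d$ again equals $d_t$. Hence $d_t\ge4f''$. The angle between the tangents is $2\alpha$, so $\int_x^y\kappa^2ds\ge4\alpha^2/\ell$. Now (11) gives $f_t\ge4(f''+f'\alpha^2/\ell)$, contradicting (6) with $m=4$. ∎

## 4. The curvature bound

A standard Bernstein-type estimate shows that large curvature persists along an arc of the natural length. Put $M_0=1+\max_{\Gamma_0}|\kappa_s|$.

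**Lemma 6.** *Let $t_1<T$ and let $M$ be the maximum of $|\kappa|$ over $[0,1]\times[0,t_1]$. If $M\ge M_0+1/L(t_1)$, then some $\Gamma_t$ with $t\le t_1$ contains an arc of length $1/(8M)$ on which $M/2\le|\kappa|\le M$.*

*Proof.* By (3), for $t\le t_1$ the function $Q=\kappa_s^2+5M^2\kappa^2$ satisfies
$$
Q_t-Q_{ss}\le8\kappa^2\kappa_s^2-10M^2\kappa_s^2+10M^2\kappa^4\le2M^2(10M^4-Q).
$$
We have $|\kappa_s|\le M\le M^2$ at $t=0$, and also at the endpoints by (4). So $Q\le6M^4$ on the parabolic boundary. The maximum principle gives $Q\le10M^4$, and hence $|\kappa_s|\le4M^2$. Now take any arc of length $1/(8M)$ containing a point where $|\kappa|=M$. ∎

**Proof of Theorem 2.** Suppose that $M\ge M_0+1/L(t_1)$, and consider the arc given by Lemma 6. Its length is $\ell=1/(8M)\le L(t)/4$. Since $\kappa$ has a fixed sign on it, its tangent angle, as a function of arc length, satisfies
$$
\frac{|u-v|}{16\,\ell}\le|\theta(u)-\theta(v)|\le\frac18\qquad(0\le u,v\le\ell).
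$$
Its chord length $d$ therefore satisfies
$$
\ell^2-d^2=\int_0^\ell\!\!\int_0^\ell\bigl(1-\cos(\theta(u)-\theta(v))\bigr)\,du\,dv\ge c\,\ell^2
$$
for an absolute constant $c>0$. By Proposition 5,
$$
a(t_1)\ge a(t)>\frac1d-\frac1\ell\ge\frac{\ell^2-d^2}{2\ell^3}\ge4cM .
$$
So in all cases $M\le M_0+1/L(t_1)+a(t_1)/(4c)$. The constant terms can be absorbed because $1\le L(0)/L(t_1)$. ∎

We also need one elementary fact. If $L(t)\le1$, then by (1) the tangents at the two ends make an angle of at least $\pi-1>1$. Hence $L\int\kappa^2ds\ge(\int|\kappa|\,ds)^2\ge1$. That is,
$$
(L^2)'\le-2\qquad\text{whenever }L\le1.\tag{12}
$$

## 5. Proof of Theorem 1 when $T<\infty$

**The type I bound.** By (E) and Theorem 2, $L(t)\to0$ as $t\uparrow T$. Put $R=\sqrt{2(T-t)}$, and consider only times near $T$. Integrating (12) gives $L\ge R$. Since $(1/R)'=R^{-3}$, Theorem 2 yields
$$
|\kappa|\le C/R,\qquad\text{and likewise}\qquad a\le C/R.\tag{13}
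$$
The speed is thus integrable in time. As $L\to0$, the maps $\gamma(\cdot,t)$ converge uniformly to a single point $p_0\in S$, and $|\gamma-p_0|\le CR$. Take $p_0=0$, and let $H=\{z:\langle z,\nu(0)\rangle\le0\}=T_{p_0}\overline\Omega$.

**Self-similarity of limits.** We use Huisken's monotonicity formula [H1]. Set $\hat\gamma=\gamma/R$ and $\hat t=-\log R$, and mark rescaled quantities with hats. Then $|\hat\gamma|\le C$ and $\partial_{\hat t}\hat\gamma=\hat\kappa n+\hat\gamma$. Define
$$
G=\int e^{-|\hat\gamma|^2/2}\,d\hat s,\qquad D=\int\bigl(\hat\kappa+\langle\hat\gamma,n\rangle\bigr)^2e^{-|\hat\gamma|^2/2}\,d\hat s .
$$
The first variation formula gives
$$
\frac{dG}{d\hat t}=-D+\sum_{x=0,1}\langle\hat\gamma,\nu(\gamma)\rangle\,e^{-|\hat\gamma|^2/2}\le-D+Ce^{-\hat t},
$$
because $\langle\hat\gamma,\nu(\gamma)\rangle\le R|\hat\gamma|^2$ at the endpoints, by (2). So $G$ is bounded and $\int^\infty D\,d\hat t<\infty$.

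Since $|\hat\gamma|\le C$, the bound for $G$ gives $L\le CR$. Lemma 3 now applies with $r=R(t_1)$, and shows that $X/R$ has bounded derivatives of all orders in $(\xi,\hat t)$. In particular $D$ is Lipschitz in $\hat t$, so $D\to0$.

Consequently, every sequence of times tending to $T$ has a subsequence along which $X/R$ converges smoothly to an arc $\Sigma$ of length at least $1$. Dropping the hats, $\Sigma$ satisfies
$$
\kappa=-\langle\gamma,n\rangle.\tag{14}
$$
By (2), the endpoints of $\Sigma$ lie on $\partial H$, and by the boundary condition $\Sigma$ is orthogonal to $\partial H$ there. Since $Ra\le C$ and $\Omega/R\subset H$, the estimates (8) and (9) pass to the limit with positive right-hand sides. Thus $\Sigma$ is properly embedded in $H$.

**The limit is the semicircle.** This is a special case of the Abresch–Langer classification [AL]. We include a variant of a known ODE proof (compare [CZ]).

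The arc $\Sigma$ and the segment joining its ends bound a disc with two right-angled corners. By the theorem of turning tangents, $\int_\Sigma\kappa\,ds=\pi$ for a suitable orientation. Differentiating (14) gives $\kappa_s=\kappa\langle\gamma,\tau\rangle$, so $\kappa$ cannot vanish anywhere without vanishing identically. Hence $\kappa>0$, and we may parametrise $\Sigma$ by its tangent angle $\theta\in[0,\pi]$. With primes denoting derivatives in $\theta$,
$$
\kappa'=\langle\gamma,\tau\rangle,\qquad \kappa''=\frac1\kappa-\kappa,\qquad \kappa'(0)=\kappa'(\pi)=0 .
$$
The functions $\phi=\kappa'$ and $\psi=\kappa\kappa'$ have the same zeros, and they satisfy
$$
\phi''+(1+\kappa^{-2})\phi=0,\qquad \psi''+(4-2\kappa^{-2})\psi=0 .
$$
Suppose $\kappa'\not\equiv0$. By Sturm comparison, consecutive zeros of $\kappa'$ are less than $\pi$ apart (first equation) and more than $\pi/2$ apart (second equation). But $[0,\pi]$ cannot be divided into such intervals. So $\kappa$ is constant, and therefore $\kappa=1$ and $\gamma=-n$.

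Every subsequential limit is thus the unit semicircle in $H$ centred at the origin. This proves alternative 2. ∎

## 6. Proof of Theorem 1 when $T=\infty$

**Subconvergence.** By (12), $L$ decreases to a limit $L_\infty\ge1$. The function $E=\int\kappa^2ds=-L'$ is integrable on $[0,\infty)$. By (3) and (4),
$$
E'=2[\kappa\kappa_s]_{x=0}^{x=1}+\int\kappa^4ds-2\|\kappa_s\|_{L^2}^2\le(4+E)\max\kappa^2-2\|\kappa_s\|_{L^2}^2 .
$$
Since $\max\kappa^2\le E+2\sqrt E\,\|\kappa_s\|_{L^2}$, we get $E'\le18$ whenever $E\le1$. Together with integrability, this implies $E\to0$.

In particular $E$ is bounded. An arc as in Lemma 6 contributes at least $M/32$ to $E$, so $\kappa$ is uniformly bounded. By Lemma 3, the maps $X(\cdot,t)$ are precompact in $C^\infty$. Since $E\to0$, every limit as $t\to\infty$ is an orthogonal chord of length $L_\infty$.

Let $Z\subset S$ be the set of limit points of $p(t)=\gamma(0,t)$ as $t\to\infty$. It is nonempty and connected. The limit chords are exactly
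$$
\sigma_q(\xi)=q-\xi L_\infty\nu(q),\qquad q\in Z .
$$
It remains to show that $Z$ is a single point.

**Uniqueness.** Suppose not. Then $Z$ has an interior point $q$ relative to $S$. Also $L(t)>L_\infty$ for all $t$, since otherwise the flow would be eventually stationary. We use an inequality found by Bao and Sarnataro [BS], followed by the usual Łojasiewicz argument.

Consider a time at which $p=p(t)\in Z$, and put $e=\tau(0,t)=-\nu(p)$. The far end $p+L_\infty e$ of $\sigma_p$ lies on $S$ and has outer normal $e$. By convexity,
$$
\int\langle\tau,e\rangle\,ds=\langle\gamma(1,t)-p,e\rangle\le L_\infty .
$$
Since $|\tau-e|^2\le(\int|\kappa|\,ds)^2\le LE$, it follows that
$$
L-L_\infty\le\int\bigl(1-\langle\tau,e\rangle\bigr)ds=\frac12\int|\tau-e|^2ds\le\frac12L^2E .
$$
Let $\|\cdot\|$ be the norm of $L^2([0,1],d\xi)$. By (5), $\|X_t\|\le\sqrt E+E\le C\sqrt E$. Hence
$$
\|X_t\|\le\frac{CE}{\sqrt{L-L_\infty}}=-C_1\frac{d}{dt}\sqrt{L-L_\infty}\qquad\text{whenever }p(t)\in Z.\tag{15}
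$$

The maps $X(\cdot,t)$ are uniformly Lipschitz, and $q$ is interior to $Z$. So for every sufficiently small $\varepsilon>0$, the inequality $\|X(\cdot,t)-\sigma_q\|\le\varepsilon$ implies $p(t)\in Z$. Given such an $\varepsilon$, choose $t_0$ with
$$
\|X(\cdot,t_0)-\sigma_q\|+C_1\sqrt{L(t_0)-L_\infty}<\varepsilon .
$$
Integrating (15) shows that there is no first time $t>t_0$ at which $\|X(\cdot,t)-\sigma_q\|=\varepsilon$. As $\varepsilon$ is arbitrary, $X(\cdot,t)\to\sigma_q$, and so $Z=\{q\}$, a contradiction.

Thus $Z$ is a single point, and $\Gamma_t$ converges smoothly to the corresponding chord. This proves alternative 1 and completes the proof of Theorem 1. ∎
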